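# Limiting density and tension in a bulk binary Lennard-Jones system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The limits on stretching a glass are studied analytically for the three-dimensional 80:20 binary Lennard-Jones mixture. The results cover the whole potential energy surface and are uniform in system size. The lowest density at which a strict local minimum can avoid voids of radius greater than $R$ is shown to be at least $0.254/R^2$, and at most $0.351/(R-7)^2$ for $R\ge11$. Hence there is no positive limiting density that is independent of the void size. A local minimum protected by a barrier $\Delta$, in a box of side $L$, is shown to carry a tension of at most $C(\Delta^{-1/4}+L^{-1/2})$. In a Brownian decompression at temperature $T$, the total time spent above a tension $\tau$ is at most of order $\exp[C/(T\tau^4)]$. The last two results require no assumptions about structure, elasticity or activated rates.

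## I. Introduction

Many properties of glasses can be traced to the local minima of the potential energy surface (PES), or inherent structures [1,2]. When a cohesive system is expanded, the pressure of these minima becomes negative and passes through a lowest value, and voids then appear [3]. For the binary Lennard-Jones (BLJ) mixture of Kob and Andersen [4], Sastry located this limiting density at $\rho_l=1.08$ [5]. Hernández-Rojas and Wales followed individual minima of 256 atoms as the box was enlarged, and obtained $\rho_l=1.06$ [6]. The limit has been interpreted as the lowest density of a homogeneous glass, and the corresponding tension as its ultimate strength [7].

Later simulations have refined this picture. Altabet et al. found strong size effects, consistent with a rounded athermal first-order transition [8]. Cavitation has been linked to the instability of a soft mode [9], followed at finite temperature [10], and examined together with the nonlinear elasticity that precedes it [11]. Each of these studies describes the states reached by a particular protocol. They leave open what limits the PES itself imposes.

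Continuum arguments suggest part of the answer. Balancing elastic energy against surface energy gives a barrier of order $\tau^{-4}$ for a crack under a tension $\tau$ [12]. Sausset, Biroli and Kurchan obtained the same exponent for a general sheared solid by nucleating an unstrained droplet [13]. These arguments assume an elastic modulus, an interfacial energy and an Arrhenius rate, and they do not bound the energy along an atomic pathway. For hard spheres, Dennis and Corwin have constructed stable packings of arbitrarily low density [14].

Here we prove limits on both the density and the tension for the potential used in Ref. [6]. We first determine the limiting density as a function of void radius, asymptotically to within a factor of 1.4. We then show that the tension of every minimum is controlled by its barrier, and derive a bound on the lifetime of any stretched state. The droplet idea and the exponent in these last two results come from Refs. [12,13]. Their proof for arbitrary atomic configurations and for the full Brownian dynamics is, to our knowledge, new, as is the density law.

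## II. Methods

We consider $N$ atoms, 80% A and 20% B, in a periodic cube of side $L>5$ and volume $V$, with $\rho=N/V$. The energy $U$ is a sum of pair terms $\phi_{\alpha\beta}(r)=\epsilon_{\alpha\beta}v(r/\sigma_{\alpha\beta})$, where

$$
v(r)=4(r^{-12}-r^{-6})-\tfrac12\kappa r^2+v_0\quad(r<2.5),\qquad v(r)=0\quad(r\ge2.5). \tag{1}
$$

The constants $v_0$ and $\kappa=24(2.5)^{-8}-48(2.5)^{-14}\simeq0.0156$ make $v$ and $v'$ continuous [15]. In reduced units, $(\epsilon,\sigma)$ is $(1,1)$ for AA, $(1.5,0.8)$ for AB and $(0.5,0.88)$ for BB. The pressure is given by

$$
PV=NT-\frac13\sum_{i<j}\psi_{ij},\qquad \psi_{ij}=r_{ij}\phi'_{ij}(r_{ij}), \tag{2}
$$

with $T=0$ for a local minimum. The tension is $-P$.

A local minimum is *strict* if every nearby configuration, other than its translates, has higher energy. Any minimum with $3N-3$ positive normal mode frequencies is strict. A *void* is an open ball containing no atomic centre. For each box we take the infimum of the densities of strict minima with no void of radius greater than $R$. The *limiting density* $\rho_l(R)$ is the lower limit of this quantity as $V\to\infty$.

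The *depth* $\Delta$ of a minimum $X$ is the infimum of $\max U-U(X)$ over continuous paths from $X$ to any configuration of lower energy. A global minimum has $\Delta=\infty$.

For $0<T\le1$ we use Brownian dynamics,

$$
d\mathbf r_i=-\nabla_iU\,dt+\sqrt{2T}\,d\mathbf W_i .
$$

Let $p$ be the probability density of the configuration, symmetrised over like atoms, and let $\langle\cdot\rangle$ denote its averages. The free energy and its rate of dissipation are

$$
\mathcal F=\langle U+T\ln(V^Np)\rangle,\qquad D=\Big\langle\sum_i|\nabla_i(U+T\ln p)|^2\Big\rangle. \tag{3}
$$

We use two standard facts. At fixed volume, $\mathcal F(t_2)+\int_{t_1}^{t_2}D\,dt\le\mathcal F(t_1)$ [16]. After any positive time, $p$ is positive and continuously differentiable in the coordinates away from coincident atoms.

A *decompression* consists of this dynamics together with uniform dilations of the box and coordinates at finitely many prescribed times. The volume increases from $V_0=L_0^3$ to $V_1$.

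Throughout, $C$ denotes positive constants that depend only on the potential and may change from line to line. No simulations are used.

## III. Results

We begin with the density at which voids become unavoidable.

**Theorem 1.** *In any strict local minimum, the fraction of the box farther than $R$ from every atom is at least*

$$
1-1.25\pi\rho R^2-\frac{4\pi R^3}{3V}. \tag{4}
$$

*The limiting density satisfies*

$$
\frac{0.254}{R^2}\le\rho_l(R)\le\frac{0.351}{(R-7)^2}, \tag{5}
$$

*where the lower bound holds for all $R>0$ and the upper bound for $R\ge11$. For large $R$, the upper bound is realised in arbitrarily large boxes by at least $e^{0.3N}$ distinct minima, all with negative pressure.*

Counting volume alone gives a lower bound of order $R^{-3}$. Mechanical stability therefore changes the exponent.

*Proof of the lower bound.* For $1.28\le r<2.5$,

$$
v''+2v'/r=r^{-8}(528r^{-6}-120)-3\kappa<0.01-3\kappa<0 .
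$$

Since $v'$ is continuous at the cutoff, each pair energy is superharmonic at separations greater than $1.28\sigma_{\alpha\beta}$.

Join two atoms when their separation is at most $1.28\sigma_{\alpha\beta}$. If this graph were disconnected, we could translate one component rigidly. The energy would be superharmonic in the translation vector near zero, so it could not have a strict minimum there. (This is Earnshaw's argument.) The graph is therefore connected.

Choose a rooted spanning tree. The bond from an A atom to its parent has length at most $1.28$, and that from a B atom at most $1.28\times0.88$. The total length is at most

$$
1.28\,(0.8+0.2\times0.88)N<1.25N .
$$

Now place balls of radius $R$ on the atoms, parents first. A ball at distance $r$ from its parent adds a volume of at most $\pi R^2r$. This proves Eq. (4). If there is no void of radius greater than $R$, the balls cover the box, and $1/(1.25\pi)>0.254$ gives the lower bound. ∎

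*Proof of the upper bound.* We construct a network of straight atomic chains, each carrying the same force $F\in[2.35,2.36]$. Tension provides their transverse stiffness, as in Connelly's spider webs [17].

*(i) Geometry.* Let $\mathbf e_0,\dots,\mathbf e_3$ be the unit vectors along $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$ and $(-1,-1,1)$. For $H\ge\Lambda$, take the lattice generated by $H\mathbf e_0-\Lambda\mathbf e_j$, $j=1,2,3$. From each lattice point draw one long edge $H\mathbf e_0$ and three short edges $\Lambda\mathbf e_j$. The result is an elongated diamond network with two tetrahedral nodes per cell.

The short edges form buckled sheets of thickness $\Lambda/3$. Projected along $\mathbf e_0$, each sheet is a honeycomb of side $R_0=\sqrt{8/9}\,\Lambda$. Successive sheets are separated by a gap of height $H$, which is crossed by a triangular array of long edges with spacing $\sqrt3R_0$. The cell volume is

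$$
V_{\rm cell}=\tfrac{3\sqrt3}{2}R_0^2\,(H+\Lambda/3). \tag{6}
$$

A point in a gap is within $R_0$ of a long edge. A point in the slab occupied by a sheet is within $(3/4+1/8)^{1/2}R_0<R_0$ of a short edge. Two edges without a common node are at least $R_0$ apart, because they are either separated by a whole gap or project onto disjoint edges or vertices of one honeycomb.

*(ii) Atoms.* Put an A atom at each node. Let $n_1,\dots,n_k$ consist of $\lfloor k/5\rfloor$ copies of $(2,3,4,5,6)$, completed by 4s, so that $\sum n_j=4k$. Along each short edge place

$$
\mathrm{A\,B}\;\mathrm A^{n_1}\mathrm B\;\mathrm A^{n_2}\mathrm B\cdots\mathrm A^{n_k}\mathrm B\;\mathrm A .
$$

For a long edge, use $m\ge1$ copies of the list followed by one extra entry equal to 10. A cell then contains $k(m+3)+5$ B atoms and exactly four times as many A atoms.

Every bond between consecutive atoms belongs to exactly one block of the following kinds:

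- a *star*, formed by a node and its four neighbours, with bond length $x\in[1.17,1.18]$;
- a *triple* ABA, with both bond lengths equal to $y\in[0.912,0.92]$;
- a *run* $\mathrm A^{n}$, with bond lengths $z_i\in[1.22,1.235]$.

The only other interacting pairs are second neighbours within one block. Along an edge, second neighbours that are not in a common block are AB pairs at distance at least $2.08$, beyond their cutoff of 2. Third neighbours are at least $2.99$ apart. Atoms on adjacent edges, at distances $d$ and $d'$ from the node, have squared separation $d^2+d'^2+2dd'/3$, which exceeds $7.3$ unless both belong to the star. Finally, $R_0>2.5$.

*(iii) Force balance.* The values we need follow by substitution in Eq. (1).

| pair | $r$ | $\phi'$ | $\phi''$ |
|---|---|---|---|
| AA | 1.17 | 1.744 | 21.42 |
| AA | 1.18 | 1.934 | 16.78 |
| AA | 1.22 | 2.328 | 4.31 |
| AA | 1.235 | 2.370 | 1.44 |
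| AA | 1.824 | 0.309 | −1.25 |
| AA | 1.84 | 0.290 | −1.17 |
| AA | $1.17\sqrt{8/3}$ | 0.218 | −0.89 |
| AA | $1.18\sqrt{8/3}$ | 0.204 | −0.84 |
| AA | 2.44 | 0.008 | −0.147 |
| AB | 0.912 | 1.564 | 95.5 |
| AB | 0.92 | 2.256 | 77.9 |

The function $v''$ decreases up to $r=6.5^{1/6}\simeq1.37$. It then increases, remaining negative up to the cutoff. The table therefore bounds both derivatives on all the intervals used, and every interacting pair has $\phi'>0$.

We require the total axial force across each bond to equal $F$:

$$
\begin{aligned}
v'(x)+\sqrt6\,v'(\sqrt{8/3}\,x)&=F,\\
\phi'_{AB}(y)+v'(2y)&=F,\\
v'(z_i)+v'(z_{i-1}+z_i)+v'(z_i+z_{i+1})&=F .
\end{aligned}\tag{7}
$$

In the last line, terms that extend beyond the run are omitted. Over their intervals, the first two left sides increase from $2.28$ to $2.43$ and from $1.87$ to $2.55$. Each of these equations thus has a unique solution.

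The third line is the stationarity condition for

$$
\sum v(z_i)+\sum v(z_i+z_{i+1})-F\sum z_i .
$$

The Hessian $\mathsf H$ of this function is at least $1.43-4(0.15)>0.8$ times the identity. The derivative with respect to $z_i$ is negative at $z_i=1.22$ and positive at $z_i=1.235$. There is therefore a unique interior solution. All three solutions are smooth in $F$.

By Eq. (7), the axial force on each edge atom vanishes. The transverse forces and the force on each node vanish by the tetrahedral symmetry of the stars.

*(iv) Stability.* For displacements $\mathbf u_i$, the second variation of the energy is

$$
Q=\sum_{i<j}\Big[\phi''_{ij}\,(\mathbf n_{ij}\cdot\mathbf u_{ij})^2+\frac{\phi'_{ij}}{r_{ij}}\,|\mathbf u_{ij}^\perp|^2\Big].
$$

Here $\mathbf u_{ij}=\mathbf u_i-\mathbf u_j$, the unit vector from $j$ to $i$ is $\mathbf n_{ij}$, and $\perp$ denotes the part normal to it. We discard the positive transverse terms of second neighbours. Every bond has $\phi'/r>1.47$. After the second-neighbour terms are absorbed, the longitudinal coefficient of each bond is at least $0.8$ in a run and $77-2(1.3)$ in a triple.

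In a star, write the displacements relative to the node as $a_i\mathbf e_i+\mathbf t_i$, with $\mathbf t_i\perp\mathbf e_i$. (For the second kind of node, reverse the $\mathbf e_i$.) Then

$$
\mathbf n_{ij}\cdot\mathbf u_{ij}=\sqrt{2/3}\,(a_i+a_j)+\mathbf n_{ij}\cdot\mathbf t_i+\mathbf n_{ji}\cdot\mathbf t_j,\qquad \sum_{j\ne i}(\mathbf n_{ij}\cdot\mathbf t_i)^2=\tfrac12|\mathbf t_i|^2 .
$$

The Cauchy–Schwarz inequality, with weights $6,6,3,3$ on the four terms, gives

$$
\sum_{i<j}(\mathbf n_{ij}\cdot\mathbf u_{ij})^2\le\sum_i\big(12a_i^2+\tfrac32|\mathbf t_i|^2\big).
$$

These six pairs have $\phi''>-0.9$, so the star contributes at least

$$
\sum_i\big[(16.7-10.8)a_i^2+(1.47-1.35)|\mathbf t_i|^2\big].
$$

Altogether, $Q\ge0.1\sum_{\rm bonds}|\mathbf u_{ij}|^2$. The network is connected, so it is a strict minimum in every commensurate box. Its pressure is negative because all interacting pairs attract.

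*(v) A cubic box.* If $H/\Lambda$ is rational, the lattice contains arbitrarily large simple cubic sublattices. We show that $F$ can be chosen to achieve this. Write

$$
\Lambda=E+W,\qquad H_m=E+Z+mW .
$$

Here $E=2x+2y$, $W$ is the length of the $k$ runs and $k$ triples, and $Z$ is the length of the extra run and triple. There are $3k$ run bonds in $W$, so $5.484k\le W\le5.545k$.

The length of a run with $q$ bonds has derivative

$$
\mathbf 1^{\mathsf T}\mathsf H^{-1}\mathbf 1\ge q^2/(\mathbf 1^{\mathsf T}\mathsf H\mathbf 1)\ge q/4.4
$$

with respect to $F$. Equation (7) also gives $0<dx/dF<1/13$ and $0<dy/dF<1/74$. Hence $d\ln W/dF>0.12$, while $d\ln E/dF<0.05$.

It follows that $(H_{m+1}-H_m)/\Lambda=W/(E+W)$ is strictly increasing. On any interval of $F$, at least one of $H_m/\Lambda$ and $H_{m+1}/\Lambda$ is therefore nonconstant, and takes a rational value.

*(vi) Density and number.* Given $R\ge11$, choose the largest $k$ for which $R_0<R-1$ at $F=2.35$. Such a $k$ exists, since $R_0<9.2$ for $k=1$. Increasing $k$ by one adds at most $5(5.545)-4(5.484)<5.8$ to $\Lambda$. Thus $R-7<R_0<R-1$ for $F$ near $2.35$. Every point of an edge is within $0.62$ of an atom, so no void has radius greater than $R$.

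By Eq. (6), as $m\to\infty$ and uniformly in $F$,

$$
\rho R_0^2\to\frac{2}{3\sqrt3}\,\frac{5k}{W}\le\frac{10}{3\sqrt3\times5.484}<0.351 .
$$

Together with step (v), this proves the upper bound.

The blocks solve Eq. (7) independently of one another. Each copy of the list can therefore be reordered without changing any edge length. Each copy has $5^{k(1-o(1))}$ orderings and accounts for $5k(1+o(1))$ atoms. Since $(\ln5)/5>0.32$, there are at least $e^{0.3N}$ minima for large $R$, not counting permutations of like atoms. ∎

We now turn to the tension, and to how long it can be sustained.

**Theorem 2.** *Every local minimum of depth $\Delta$, at any density, satisfies*

$$
-P\le C\,(\Delta^{-1/4}+L^{-1/2}). \tag{8}
$$

*For any $h>0$, every configuration of finite energy is connected to a minimum with $-P\le C(h^{-1/4}+L^{-1/2})$ by a path on which the energy rises by less than $h$.*

**Theorem 3.** *Consider any decompression at $0<T\le1$ that starts with $\mathcal F\le fV_0$, where $f\ge0$. If $\tau\ge CL_0^{-1/2}$, the total time during which $\langle P\rangle\le-\tau$ is at most*

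$$
\Big(f+\frac{V_1}{V_0}\Big)\exp\Big(\frac{C}{T\tau^4}\Big). \tag{9}
$$

Both proofs use the same pathway, in which the atoms in a ball contract towards its centre and a shell-shaped void opens around them. The difficulty is that an arbitrary configuration may contain very close pairs. We must find a ball that is under tension and whose surface is also cheap to cut.

Fix $0\le T\le1$. Set $\chi_{ij}=r_{ij}^{-12}$ for $r_{ij}<3$, and $\chi_{ij}=0$ otherwise. Since $0.9\times3>2.5$, Eq. (1) gives

$$
|\psi_{ij}|,\quad|\phi_{ij}(r')|,\quad\Big|\frac{d^2}{d\lambda^2}\phi_{ij}(\lambda r_{ij})\Big|\ \le\ C\chi_{ij} \tag{10}
$$

for all $r'\ge0.9r_{ij}$ and almost all $\lambda\in[0.9,1]$. For a region containing $n$ atoms, define

$$
S=\sum\psi_{ij}-3Tn,\qquad M=\sum\chi_{ij}+n,
$$

where the sums run over pairs inside the region. In particular, $S_{\rm box}=-3PV$.

For integer $j$, let $S_j$ and $M_j$ refer to the open ball $B_j$ of radius $j$ about a centre $\mathbf c$. Both vanish for $j\le0$. We only use radii with $2j+6\le L$.

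**Lemma 1.** *For every configuration, $U\ge-CV$ and $(S+M)_{\rm box}\le CV$. For $j\ge1$, $(S+M)_j\le Cj^3$ and*

$$
\sum_{k\ge1}e^{-k}\big[(S+M)_j-(S+M)_{j-k}\big]\le Cj^2 . \tag{11}
$$

*Proof.* We use a weighted form of Ruelle's superstability argument [18]. At small separation $\psi\sim-48\epsilon\sigma^{12}r^{-12}$, and $48\epsilon\sigma^{12}>4$ for all three kinds of pair. For all sufficiently small $a$, therefore,

$$
\psi+\chi\le C\,\mathbb 1_{r<3}-C^{-1}a^{-12}\,\mathbb 1_{r\le a},
$$

with $C$ independent of $a$.

Divide the box into equal cubes $q$ of side between $a/4$ and $a/2$, with occupancies $n_q$. Give them positive weights $w_q$ that vary by a bounded factor over a distance 3. Let the weights $w_i$ of atoms, and $w_{ij}$ of pairs closer than 3, be within a bounded factor of the weights of their cubes. Each cube has at most $Ca^{-3}$ cubes within distance 3, and $2n_qn_{q'}\le n_q^2+n_{q'}^2$. Hence

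$$
\sum_{i<j}w_{ij}(\psi_{ij}+\chi_{ij})+\sum_iw_i\le\sum_qw_q\big[Ca^{-3}n_q^2-C^{-1}a^{-12}n_q(n_q-1)\big].
$$

Fix $a$ so small that the bracket is negative whenever $n_q\ge2$. The right side is then at most a constant times the total weight of the occupied cubes.

The terms in $T$ are nonpositive and may be dropped. Unit weights give the bounds on $S+M$ for the box and the ball. The same argument, with $-\phi$ in place of $\psi+\chi$, gives the bound on $U$.

For Eq. (11), keep only the atoms in $B_j$ and let $d_i=j-|\mathbf r_i-\mathbf c|$. The weights on the left side of Eq. (11) are $w_i=\sum_{k\ge d_i}e^{-k}$ and $w_{ij}=\max(w_i,w_j)$. They are within a bounded factor of $e^{-d_i}$. The corresponding weights of the cubes meeting $B_j$ sum to at most $Cj^2$. ∎

Lemma 1 shows that the tension never exceeds a constant, so we may assume $\tau\le C$. Set

$$
\ell=\lceil K/\tau^2\rceil ,
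$$

where $K$ is a sufficiently large constant. In the next two lemmas we suppose that $L\ge2\ell+6$.

**Lemma 2.** *Let the configuration have any distribution with $\langle P\rangle\le-\tau$, and choose $\mathbf c$ independently and uniformly in the box. Then $S_\ell\ge\tau\ell^3$ with probability at least $\tau/C$.*

*Proof.* Since $\langle S_{\rm box}\rangle\ge3\tau V>0$, Lemma 1 gives $\langle M_{\rm box}\rangle\le CV$. Each atom lies in $B_\ell$ with probability $4\pi\ell^3/3V$. For a pair closer than 3, the probability that both atoms lie there differs from this by at most $3\pi\ell^2/V$. By Eq. (10), the mean of $S_\ell$ is at least

$$
4\pi\tau\ell^3-C\ell^2 .
$$

This exceeds $2\tau\ell^3$ for large $K$, because $\tau\ell\ge K/\tau\ge K/C$. The claim follows, since $S_\ell\le C\ell^3$ always. ∎

For a radius $s$, let $\Phi_\eta$ contract the $n$ atoms in $B_s$ towards $\mathbf c$ by a factor $1-\eta$, leaving the others fixed. This map of configuration space is injective and has Jacobian $J=(1-\eta)^{3n}$. Define

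$$
\mathcal E_\eta(X)=U(\Phi_\eta X)-U(X)-T\ln J .
$$

**Lemma 3.** *There is a constant $b\ge1$, independent of $K$, with the following property. Put $\delta=\tau/2b$. If $S_\ell\ge\tau\ell^3$, then for some integer $1\le s\le\ell$ we have $n\le C\ell^3$ and*

$$
\mathcal E_\eta\le b\ell^2\quad(0\le\eta\le\delta),\qquad\mathcal E_\delta\le-b\ell^2. \tag{12}
$$

*Proof.* Let $j$ maximise $S_j$ over $0\le j\le\ell$, so that $S_j\ge\tau\ell^3>0$. All the differences $S_j-S_{j-k}$ in Eq. (11) are then nonnegative, as are the differences $M_j-M_{j-k}$. Keeping only the term $k=3$, and putting $s=j-3$, gives

$$
M_j-M_s\le C\ell^2. \tag{13}
$$

By Eq. (10), $S_s\ge\tau\ell^3-C\ell^2$. By Lemma 1 and $S_j>0$, we also have $n\le M_s\le M_j\le C\ell^3$.

First consider pairs that cross the surface of $B_s$. Take $\mathbf c$ as the origin and let $\lambda=1-\eta\ge0.9$. For $\mathbf r$ inside and $\mathbf r'$ outside the ball,

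$$
|\mathbf r'-\lambda\mathbf r|^2=\lambda|\mathbf r'-\mathbf r|^2+(1-\lambda)\big(|\mathbf r'|^2-\lambda|\mathbf r|^2\big)\ge\lambda|\mathbf r'-\mathbf r|^2 .
$$

No such separation falls below $0.9$ of its initial value, however far the inner atom moves. Every crossing pair initially closer than 3 is counted in $M_j-M_s$. By Eqs. (10) and (13), the crossing pairs change the energy by at most $C\ell^2$ along the entire path.

Separations inside the ball are multiplied by $\lambda$. By Taylor's theorem and Eq. (10), these pairs and the Jacobian term together contribute at most $-\eta S_s+C\eta^2M_s$. Hence, for a suitable constant $b$ and all $\eta\le0.1$,

$$
\mathcal E_\eta\le b\ell^2-\eta\tau\ell^3+b\eta^2\ell^3 .
$$

Since $\tau\le C$, we can enlarge $b$ so that $\delta\le0.1$. The last two terms have a nonpositive sum for $\eta\le\delta$. At $\eta=\delta$ their sum is $-\tau^2\ell^3/4b$, which is at most $-2b\ell^2$ if $K\ge8b^2$. This proves Eq. (12). In particular, the contraction is nontrivial, so $s\ge1$. ∎

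*Proof of Theorem 2.* Take $T=0$ and $\tau=-P>0$. If $L<2\ell+6$, then $\tau\le CL^{-1/2}$. Otherwise Lemma 2, applied to the single configuration, supplies a centre for Lemma 3. The resulting path reaches a lower energy after rising by at most $b\ell^2\le C\tau^{-4}$. This proves Eq. (8).

For the second statement, take the connected component of $\{U<U(X)+h\}$ that contains the starting configuration $X$. It is open, and hence path connected. The energy attains its lowest value in this component, since the box is compact and $U$ diverges at collisions. That point is a local minimum of depth at least $h$, and Eq. (8) applies to it. ∎

*Proof of Theorem 3.* We combine the free energy method of Holley with a path comparison of the kind used to estimate spectral gaps [19]. The main step is to show that

$$
\langle P\rangle\le-\tau\quad\Longrightarrow\quad D\ge V\exp[-C/(T\tau^4)] \tag{14}
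$$

whenever $L\ge2\ell+6$. The hypothesis on $L_0$ ensures this condition.

Write $d\mu=e^{-U/T}dX$ and $p\,dX=g^2d\mu$. Then $D=4T^2\int\sum_i|\nabla_ig|^2d\mu$. For a given centre $\mathbf c$ and radius $s$, let $G$ be the set of configurations for which the conclusions of Lemma 3 hold. Because $\Phi_\eta$ is injective, a change of variables gives

$$
\int_G\Gamma(\Phi_\eta X)\,d\mu\le\exp\Big(\sup_G\mathcal E_\eta/T\Big)\int\Gamma\,d\mu \tag{15}
$$

for any function $\Gamma\ge0$. With $\Gamma=g^2$ and $\eta=\delta$, the right side is at most $e^{-b\ell^2/T}$.

Next let $\Gamma_{\mathbf c}=\sum_{i:\,\mathbf r_i\in B_\ell}|\nabla_ig|^2$. On $G$, the path moves at most $C\ell^3$ atoms. Each has speed at most $\ell$ with respect to $\eta$, and remains inside $B_\ell$. The Cauchy–Schwarz inequality gives

$$
|g(\Phi_\delta X)-g(X)|^2\le C\ell^5\int_0^\delta\Gamma_{\mathbf c}(\Phi_\eta X)\,d\eta .
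$$

We now integrate

$$
g(X)^2\le2g(\Phi_\delta X)^2+2|g(\Phi_\delta X)-g(X)|^2
$$

over $G$, and use Eqs. (12) and (15), to obtain

$$
\int_Gp\,dX\le2e^{-b\ell^2/T}+C\ell^5e^{b\ell^2/T}\int\Gamma_{\mathbf c}\,d\mu .
$$

Sum over the $\ell$ possible radii and average over $\mathbf c$. The average of the last integral is $\pi\ell^3D/(3T^2V)$. By Lemmas 2 and 3,

$$
\frac{\tau}{C}\le2\ell\,e^{-b\ell^2/T}+C\ell^9e^{b\ell^2/T}\frac{D}{T^2V}.
$$

We have $\tau\ge\ell^{-1/2}$, $T\le1$ and $\ell\ge K/C$. For large $K$, the first term on the right is therefore at most half the left side. Equation (14) follows on absorbing the powers of $\ell$ and $T$ into the exponential.

It remains to bound the total dissipation. A dilation leaves the entropy term in Eq. (3) unchanged. It raises the energy by at most $C$ times the added volume, because $dU/d\ln L=\sum\psi_{ij}\le CV$ by Lemma 1. The entropy term is nonnegative by Jensen's inequality, so $\mathcal F\ge-CV_1$ at all times. Hence

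$$
\int_0^\infty D\,dt\le fV_0+CV_1 .
$$

Dividing by the rate in Eq. (14), and using $V\ge V_0$, gives Eq. (9) after enlarging $C$. ∎

Theorem 3 can also be expressed as a decay law. For a run of duration $t>1$, take $\tau$ to be a large multiple of $(T\ln t)^{-1/4}+L_0^{-1/2}$. The exponential in Eq. (9) is then at most $t^{1/2}$. Since the tension never exceeds $C$,

$$
\frac1t\int_0^t\max\{-\langle P\rangle,0\}\,dt'\le C\Big[(T\ln t)^{-1/4}+L_0^{-1/2}+\Big(f+\frac{V_1}{V_0}\Big)t^{-1/2}\Big]. \tag{16}
$$

The time-averaged tension therefore vanishes in a slow decompression, even when the thermodynamic limit is taken first.

To convert these bounds into a fracture density, one material property is needed. Suppose that an unfractured branch has zero pressure at $\rho_0$ and a secant bulk modulus of at least $K_0$, so that $-P\ge K_0(1-\rho/\rho_0)$ for $\rho<\rho_0$. By Eq. (8), a minimum of depth $\Delta$ can lie on this branch only if

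$$
\frac{\rho}{\rho_0}\ge1-\frac{C}{K_0}\big(\Delta^{-1/4}+L^{-1/2}\big). \tag{17}
$$

## IV. Conclusions

We have replaced a limiting density measured for particular samples with bounds that hold over the whole PES of the BLJ mixture. The lowest density compatible with voids no larger than $R$ scales as $R^{-2}$, with a coefficient between $0.254$ and $0.351$ at large $R$. Exponentially many chemically disordered minima realise this scaling. Strict minima can therefore be connected, under tension and uniform on large scales at arbitrarily low density.

The tension is limited by the barriers. Any minimum with a fixed negative pressure in a large box has a depth that is bounded independently of $N$. Deep minima can carry only a small tension, and at positive temperature the tension decays at least as fast as Eq. (16) requires. These results are compatible with a sharp athermal transition [8], since an athermal protocol can stop in arbitrarily shallow minima. They show that the tensile branch of such a transition cannot survive sufficiently slow thermal decompression.

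Several questions remain. We have not calculated the value $1.06$, which characterises minima sampled from the liquid by a particular protocol, or explained their loss of thermal history below it [6]. The networks in Theorem 1 are far more dilute than those minima, and we do not claim that a quench would find them. The constants in Theorems 2 and 3 have not been evaluated. Finally, the exponent 4 matches the continuum estimate for brittle fracture [12], but we have not proved it optimal, and liquids or ductile solids may relax by faster routes.
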